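\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs,array,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setting}[theorem]{Setting}

\def\CC{{\mathbb C}}\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}\def\TT{{\mathbb T}}\def\OO{{\mathcal O}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\title{On smooth Calabi-Yau varieties with a hypersurface Cox ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

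\begin{document}

\begin{abstract}
We classify the smooth Calabi-Yau varieties with a hypersurface Cox ring
in dimension three for every Picard number, in terms of reflexive
polytopes, and for Picard number two in every dimension at least three,
by explicit degree matrices. No generality of the relation is assumed.
There are exactly $47$ families of fourfolds of Picard number two.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with classifying Calabi-Yau varieties through their Cox
rings. A \emph{smooth Calabi-Yau variety} is here a smooth complex
projective variety $X$ of dimension $n\ge 3$ with trivial canonical class
and $h^i(X,\OO_X)=0$ for $0<i<n$. It has a \emph{hypersurface Cox ring} if
\[
 \mathcal R(X)=R_g:=\CC[T_1,\dots,T_r]/\langle g\rangle ,
\]
where the $T_i$ are a minimal system of generators, homogeneous for the
grading by $K=\Cl(X)$. Writing $w_i=\deg(T_i)$, the relation has degree
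$\mu=w_1+\dots+w_r$. The $w_i$ together with a generic ample class $u$ are
\emph{specifying data} of~$X$. Two sets of data are \emph{equivalent} if,
after renumbering and applying an isomorphism of the groups, the degrees
agree and the two classes $u$ yield the same GIT quotient of $\Spec R_g$
for general $g$. A \emph{family} is an equivalence class. The degrees and
the ample cone are invariants of $X$, so general members of different
families are not isomorphic.

Mauz \cite[Thm.~1.1]{Ma}, \cite{Ma2}, using the methods of Hausen, Laface
and Mauz~\cite{HLM}, found $30$ families under three assumptions: the
dimension is three, the Picard number is two, and $g$ is \emph{spread},
i.e., its Newton polytope contains all monomials of degree $\mu$.
Artebani and Laface \cite{AL} gave a criterion for the Cox ring of a
hypersurface to be the quotient of the ambient Cox ring by its equation,
and applied it to smooth toric Fano fourfolds. Further Cox rings of
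anticanonical hypersurfaces in smooth toric Fano varieties are computed
in \cite{HLU,ALU}. For our problem the ambient toric variety need not be
smooth, Gorenstein or Fano.

We remove the assumption on $g$ altogether, and each of the other two
assumptions in turn. Our first result allows any Picard number. Let
$\nabla\subseteq N_\QQ$ be a four-dimensional reflexive polytope, $M$ the
dual lattice of $N$, and $v_1,\dots,v_r$ the lattice points on the faces of
$\nabla$ of dimension at most two. Call $\nabla$ \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item any two of $v_1,\dots,v_r$ lie on a common facet,
\item whenever a two-dimensional face has a lattice point in its relative
interior, the dual edge has lattice length one.
\end{enumerate}
The $v_i$ embed $M$ into $\ZZ^r$. The \emph{degrees of $\nabla$} are the
classes $w_i\in K=\ZZ^r/M$ of the canonical basis vectors.

\begin{theorem}\label{thm:three}
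The specifying data of the smooth Calabi-Yau threefolds $X$ with a
hypersurface Cox ring are precisely the following: the degrees
$w_1,\dots,w_r$ of an admissible polytope $\nabla$, together with any
generic class $u$ in the interior of $\bigcap_i\cone(w_j;\,j\ne i)$.
The threefold $X$ determines $\nabla$ up to lattice isomorphism and has
Picard number $r-4$.
\end{theorem}

Thus the classification is the part of the Kreuzer-Skarke list \cite{KS}
singled out by (A1) and (A2). We have not enumerated this part, and we do
not determine the largest Picard number in it. That number is at most $491$
by \cite{KS} and at least $83$ by Example~\ref{ex:83}. In dimension four,
reflexive polytopes no longer suffice; see Remark~\ref{rem:nonrefl}.

Our second result allows any dimension. We display $w_1,\dots,w_r$ as the
columns of a matrix, with $m\ge3$ columns to the left and $s\ge2$ columns to
the right of a bar. The class $u$ lies counter-clockwise from all left
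columns and clockwise from all right ones. Let $r_-,r_0,r_+$ count the
columns with $\det(\mu,w_i)$ negative, zero, positive, and consider the
condition
\begin{equation}\tag{$*$}\label{eq:star}
 r_-+r_0\ge3,\qquad r_++r_0\ge3,\qquad (r_-,r_0)\ne(1,2).
\end{equation}

\begin{theorem}\label{thm:two}
Let $n\ge3$. Up to equivalence, the specifying data of the smooth
Calabi-Yau $n$-folds of Picard number two with a hypersurface Cox ring are
precisely the following, where $m+s=n+3$, and $K=\ZZ^2$ except in type~V.
\begin{enumerate}[label=\textup{\Roman*.},itemsep=1ex,leftmargin=*]
\item The matrices
\[
\left[\begin{array}{ccc|ccc}
e_1&\cdots&e_m&0&\cdots&0\\ a_1&\cdots&a_m&1&\cdots&1
\end{array}\right]
\]
with pairwise coprime $e_i\ge1$ and the following properties, where
$d=\sum e_i$ and $\gamma_i=\det(w_i,\mu)$ for $i\le m$. If $e_i>1$, then
$\mu\in\ZZ w_i$. For every $\beta>0$, the value $(d-1)\beta$ occurs among
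the $\gamma_i$ at least as often as $-\beta$. Either \eqref{eq:star} holds
or $(e_1,\dots,e_m)=(1,2,3)$.

\item The matrices
\[
\left[\begin{array}{cccccc|ccc}
x_1&\cdots&x_q&*&\cdots&*&b_1&\cdots&b_s\\
-z_1&\cdots&-z_q&*&\cdots&*&1&\cdots&1
\end{array}\right]
\]
with $q,x_i,z_i,b_s\ge1$ and $0=b_1\le\dots\le b_s$, where either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum z_i=s$ and the starred columns are at least two positive
multiples of $(1,0)$, or
\item $\sum z_i<s$ and the starred columns are at least two copies of
$(1,0)$ and at most one further column, equal to $\mu/l$ for an integer
$l\ge2$.
\end{enumerate}
We require \eqref{eq:star} and the following for every right column
$y=(b_j,1)$. The numbers $\det(w_i,y)$, $i\le m$, are pairwise coprime
divisors of $\det(\mu,y)>0$, and $x_i+z_ib_j$ is coprime to $b_j-b_{j'}$
for all $i\le q$ and $j'\ne j$.

\item For an odd prime $p$ and integers $a_i\ge0$, pairwise incongruent
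modulo $p$, with $\sum a_i=s+p-1$, the matrix
\[
\left[\begin{array}{ccc|cccc}
1&\cdots&1&0&\cdots&0&0\\ -a_1&\cdots&-a_p&1&\cdots&1&p
\end{array}\right].
\]

\item For $n$ odd and $0\le a<n/2$, the matrix
\[
\left[\begin{array}{ccc|cccc}
1&1&2&0&\cdots&0&0\\ -a&a-n&1&1&\cdots&1&2
\end{array}\right].
\]

\item For an odd prime $p$, with $K=\ZZ^2\times\ZZ/p\ZZ$ and
$(a_1,\dots,a_p)$ equal to $(1,\dots,1)$ or $(p,0,\dots,0)$, the matrix
\[
\left[\begin{array}{ccc|ccc}
1&\cdots&1&0&\cdots&0\\ -a_1&\cdots&-a_p&1&\cdots&1\\
\bar1&\cdots&\bar p&\bar1&\cdots&\bar p
\end{array}\right].
\]

\item For $n=3$, the matrix
$\left[\begin{array}{ccc|ccc}2&1&1&0&-1&-1\\-1&0&2&1&1&1\end{array}\right]$.
\end{enumerate}
\end{theorem}

The list is finite for each $n$. For $n=3$ we find that the table of
\cite{Ma} stays complete without the word ``spread''; see
Remark~\ref{rem:mauz}. The next dimension is as follows.

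\begin{corollary}\label{cor:four}
There are exactly $47$ families of smooth Calabi-Yau fourfolds of Picard
number two with a hypersurface Cox ring. The table lists the $41$ families
of type~I. It shows $\gamma_i$ for the columns with $e_i=1$; the other
$\gamma_i$ vanish, and one may take $a_i=(\gamma_1e_i-\gamma_i)/d$.
\begin{center}\small\upshape
\begin{tabular}{cl>{\raggedright\arraybackslash}p{8.2cm}}
\toprule
$s$&$(e_i)$&$(\gamma_i)$\\ \midrule
4&$(1,1,1)$&$(0,3,9)$, $(0,6,6)$, $(3,3,6)$, $(1,1,10)$, $(1,4,7)$,
$(4,4,4)$, $(2,2,8)$, $(2,5,5)$\\
4&$(1,1,2)$&$(2,14)$, $(4,12)$, $(6,10)$, $(8,8)$\\
4&$(1,2,3)$&$(24)$\\ \midrule
3&$(1,1,1,1)$&$(0,0,0,12)$, $(0,0,4,8)$, $(0,4,4,4)$, $(1,1,1,9)$,
$(1,1,5,5)$, $(2,2,2,6)$, $(-1,3,3,7)$, $(-2,2,6,6)$, $(-3,1,5,9)$,
$(-4,0,4,12)$\\
3&$(1,1,1,3)$&$(0,0,18)$, $(0,6,12)$, $(6,6,6)$, $(2,2,14)$, $(2,8,8)$,
$(4,4,10)$, $(-2,10,10)$, $(-4,2,20)$\\ \midrule
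2&$(1,1,1,1,1)$&$(0,0,0,0,10)$, $(0,0,0,5,5)$, $(-1,-1,4,4,4)$\\
2&$(1,1,1,1,2)$&$(0,0,0,12)$, $(0,0,6,6)$\\
2&$(1,1,1,1,4)$&$(0,0,0,16)$, $(0,0,8,8)$, $(2,2,2,10)$\\
2&$(1,1,1,2,5)$&$(0,0,20)$, $(0,10,10)$\\
\bottomrule
\end{tabular}
\end{center}
Three families are of type~II, namely
\[
\left[\begin{array}{cccc|ccc}1&1&1&1&0&1&2\\-2&0&0&0&1&1&1\end{array}\right],
\quad
\left[\begin{array}{ccccc|cc}1&1&1&1&1&0&b\\-2&0&0&0&0&1&1\end{array}\right],
\quad b=1,4.
\]
Three are of type~III, with $p=3$ and $(a_i)=(0,1,5)$, $(0,2,4)$, $(1,2,3)$.
\end{corollary}

Proposition~\ref{prop:crit} describes all varieties with given specifying
data. None of the proofs uses a computer.

\tableofcontents

\section{Background on Cox rings and toric hypersurfaces}

We fix notation and state the facts we use. The general reference is
\cite[Chap.~1--3]{ADHL}.

\begin{construction}\label{con:data}
Let $K$ be a finitely generated abelian group of rank $\rho$ and
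$r=n+\rho+1$, where $n\ge3$. By \emph{data} we mean $w_1,\dots,w_r\in K$ and
$u\in K_\QQ$ as follows. The $w_i$ lie in an open half-space of $K_\QQ$, and
any $r-1$ of them generate $K$. The class $u$ is interior to
$\Mov=\bigcap_i\cone(w_j;\,j\ne i)$ and \emph{generic}, i.e., in no cone
spanned by fewer than $\rho$ of the $w_i$. Data are \emph{realizable} if they
are specifying data of a smooth Calabi-Yau variety with a hypersurface Cox
ring.

Grade $S=\CC[T_1,\dots,T_r]$ by the $w_i$, so that $H=\Spec\CC[K]$ acts on
$\CC^r$. For $I\subseteq\{1,\dots,r\}$, let $\TT_I$ be the set of points whose
non-zero coordinates are indexed by~$I$. The action on $\TT_I$ is free if and
only if the $w_i$, $i\in I$, generate $K$. Call $I$ \emph{relevant} if
$u\in\cone(w_i;\,i\in I)$, and let $\hat Z$ be the union of the $\TT_I$ for
relevant $I$. Then $Z=\hat Z/H$ is a simplicial projective toric variety with
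Cox ring $S$ and anticanonical class $\mu=\sum w_i$. For $g\in S_\mu$ put
\[
\hat X_g=V(g)\cap\hat Z,\qquad X_g=\hat X_g/H\subseteq Z .
\]
For general $g$, the set $V(g)$ misses $\TT_I$ if exactly one monomial of
degree $\mu$ is supported in $I$, and meets $\TT_I$ otherwise.

Let $M=\ker(\ZZ^r\to K)$ with dual $N$, and let $v_i\in N$ be the coordinate
functions. The fan of $Z$ consists of the cones $\cone(v_i;\,i\notin I)$ with
$I$ relevant, and such a cone is regular if and only if $H$ acts freely on
$\TT_I$. Put
\[
\nabla=\conv(v_1,\dots,v_r),\qquad
\nabla^*=\{\xi\in M_\QQ;\ \langle\xi,v_i\rangle\ge-1\text{ for all }i\}.
\]
The monomials of degree $\mu$ are the $\prod T_i^{\langle\xi,v_i\rangle+1}$
with $\xi\in\nabla^*\cap M$.
\end{construction}

Let $X$ be a smooth Calabi-Yau variety with hypersurface Cox ring $R_g$. Its
specifying data are data in this sense, $\deg(g)=\mu$
\cite[Prop.~3.3.3.2]{ADHL}, we have $X=X_g$, and $\hat X_g\to X$ is an
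$H$-torsor. The ring $R_g$ is integral and factorially graded, so its minimal
generators $T_i$ are $K$-prime. Conversely, if an $H$-torsor over a smooth
projective variety $X$ induces an isomorphism $K\to\Pic(X)$, then its ring of
functions is the Cox ring of $X$.

The following observation is the one of \cite[Prop.~4.1]{Ma}, for arbitrary
$\rho$.

\begin{lemma}\label{lem:flop}
For $n=3$, realizability does not depend on $u$.
\end{lemma}

\begin{proof}
Changing $u$ replaces a smooth $X$ by a $\QQ$-factorial projective variety
$X'$ with the same Cox ring, isomorphic to $X$ in codimension one. Both have
trivial canonical class, so $X'$ is terminal. Birational $\QQ$-factorial
terminal minimal threefolds are connected by flops, and these preserve
smoothness \cite{Ko}, \cite[Thm.~6.15]{KM}.
\end{proof}

\begin{theorem}[Ravindra, Srinivas {\cite[Thm.~1]{RS}}]\label{thm:RS}
Let $W$ be a normal complex projective variety of dimension at least four and
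$Y$ a general member of an ample base point free linear system. Then
restriction $\Cl(W)\to\Cl(Y)$ is an isomorphism.
\end{theorem}

\section{Constructing smooth hypersurface Cox rings}

Fix data and let $U\subseteq S_\mu$ be the set of all $g$ such that
\begin{enumerate}[label=(U\arabic*)]
\item the scheme $\hat X_g$ is smooth and $H$ acts freely on it,
\item $g\notin\langle T_i,T_j\rangle$ for all $i\ne j$.
\end{enumerate}
As $Z$ is complete, $U$ is open. We call monomials \emph{collinear} if their
exponent vectors are. The first step of the next proof follows
\cite[Thm.~2.1]{AL}.

\begin{proposition}\label{prop:crit}
Data are realizable if and only if $U\ne\emptyset$ and
\begin{enumerate}
\item[\textup{(P)}] for each $i$, the monomials of degree $\mu$ not involving
$T_i$ are either not collinear or exactly two in number.
\end{enumerate}
In that case, the smooth Calabi-Yau varieties with these specifying data are
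precisely the $X_g$ with $g\in U$, and $\mathcal R(X_g)=R_g$ for all $g\in U$.
\end{proposition}

\begin{proof}
Let $g\in U$. Then $X_g$ is smooth, and the torsor $\hat X_g\to X_g$ gives a
homomorphism $\kappa_g\colon K\to\Pic(X_g)$. The complement of $\hat Z$ lies in
the union of the $V(T_i,T_j)$. By (U2) it has codimension at least two in the
Cohen-Macaulay scheme $V(g)$. Hence
\[
R_g=\Gamma(\hat X_g,\OO)=\bigoplus_{w\in K}\Gamma(X_g,\kappa_g(w)).
\]
In particular $X_g$ is connected. Also $\kappa_g$ is injective, since $R_g$ is
non-zero in both degrees $\pm w$ only for $w=0$. Adjunction and the sequence
$0\to\omega_Z\to\OO_Z\to\OO_{X_g}\to0$ show that $X_g$ is Calabi-Yau, because
$h^i(\OO_Z)=0$ for $i>0$ and $h^i(\omega_Z)=0$ for $i\le n$. The $T_i$ are
minimal generators, as $\mu$ differs from all $w_j$. So $X_g$ realizes the data
with Cox ring $R_g$ if and only if $\kappa_g$ is onto.

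Since $n\ge3$, we have $\Pic(X_g)=H^2(X_g,\ZZ)$. The $X_g$ form a smooth proper
family over the connected base $U$, and the $\kappa_g(w)$ are restrictions of
line bundles on its total space. By Ehresmann's theorem, $\kappa_g$ is onto
either for all $g\in U$ or for none.

Suppose that $R_g$ is the Cox ring of a variety realizing the data. Then (U1)
holds. As $T_i$ is $K$-prime, $g|_{T_i=0}$ is non-zero and not a product of two
non-constant homogeneous polynomials. This gives (U2), so $g\in U$. Moreover,
the monomials of degree $\mu$ without $T_i$ have no common factor. If they are
collinear, they are therefore
\begin{equation}\label{eq:line}
F^k,\ F^{k-1}G,\ \dots,\ G^k
\end{equation}
for coprime monomials $F,G$ of equal degree. Then $g|_{T_i=0}$ splits into $k$
homogeneous factors, whence $k=1$. This proves (P).

Conversely, assume $U\ne\emptyset$ and (P). Let $g$ be general and
$\TT\subseteq Z$ the open torus. The polytope $\Delta=\conv(\nabla^*\cap M)$ has
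dimension $n+1$, for otherwise a one-parameter subgroup would preserve
$X_g\cap\TT$ and $X_g$ would be uniruled. Theorem~\ref{thm:RS}, applied to the
toric variety of $\Delta$, gives $\Cl(X_g\cap\TT)=0$. So the components of
$X_g\setminus\TT$ generate $\Pic(X_g)$. By (U2), each of them meets the open
orbit of a toric divisor $V(T_i)$. On this orbit, $g$ is a general Laurent
polynomial whose support is not collinear, or a binomial whose exponents
differ by a primitive vector. It is irreducible in both cases, in the first by
Bertini's theorem. Thus each $T_i$ cuts out a prime divisor on $X_g$, and
$\kappa_g$ is onto.
\end{proof}

From now on we may thus take $g$ general. We also note a finiteness statement;
compare \cite{ACG} and \cite[Cor.~4.6]{Sa} for closely related results.

\begin{corollary}
In each dimension, the smooth Calabi-Yau varieties with a hypersurface Cox ring
form finitely many families.
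\end{corollary}

\begin{proof}
Write $0\ne v\in N$ as $\sum_{i\notin I}c_iv_i$ with $c_i>0$ and $I$ relevant.
Either $g$ has a monomial supported in $I$, or $\TT_I\subseteq\hat X_g$. In the
latter case at least two indices lie outside $I$ by (U2), and by (U1) some
monomial of $g$ has total degree one in the corresponding variables. In both
cases we get $\xi\in\nabla^*\cap M$ with $\langle\xi,v\rangle<0$. So $v$ is not
interior to $\nabla$. In fixed dimension there are only finitely many lattice
polytopes with exactly one interior lattice point, up to isomorphism \cite{LZ}.
Each allows finitely many choices of the $v_i$ and of the fan.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}

We use the following dictionary. Let $\nabla$ be reflexive and $\Theta$ the
smallest face containing a given set of the $v_i$. The monomials of degree $\mu$
involving none of the corresponding $T_i$ are then the lattice points of the
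dual face $\Theta^*$, which is empty if $\Theta=\nabla$. So (U2) for general $g$
says that any two $v_i$ lie on a common facet. Condition (P) says that each
$v_i$ lies on a face of dimension at most two, and that it is interior to a
two-dimensional face only if the dual edge has length one.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Consider realizable data with $n=3$. By (U2) we have $\mu\in\Mov$. By
Lemma~\ref{lem:flop} we may take $u$ so close to $\mu$ that
$\mu\in\cone(w_i;\,i\in I)$ for all relevant $I$.

Let $I$ be a minimal relevant set, so that $|I|=\rho$. We claim that $I$
supports a monomial of degree $\mu$. If not, $\TT_I\subseteq\hat X_g$, so the
$w_i$, $i\in I$, form a basis of $K$. But then $\mu$ is a non-negative integral
combination of them, a contradiction. Hence there is $\xi\in\nabla^*\cap M$ with
$\langle\xi,v_i\rangle=-1$ for all $i\notin I$. As the fan of $Z$ is complete,
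it comes from a triangulation of the boundary of $\nabla$, and $\nabla$ is
reflexive.

Let $v$ be a lattice point on a face $\Theta$ of dimension at most two. It lies
in a simplex $\tau\subseteq\Theta$ of the triangulation. Since $\Theta^*$ has at
least two lattice points, the general $X_g$ meets the orbit of $\cone(\tau)$. By
(U1) this cone is regular, so $v$ is a vertex of $\tau$ and hence one of the
$v_i$. By Proposition~\ref{prop:crit} and the dictionary, $\nabla$ is admissible
and the $w_i$ are its degrees. They determine $\nabla$ by
Construction~\ref{con:data}.

Conversely, let $\nabla$ be admissible. We argue as in Batyrev's construction
\cite{Ba}. Star subdivision of the face fan at $v_1,\dots,v_r$ in turn gives a
simplicial projective fan. Let $u$ be a generic ample class. The class $\mu$ is
base point free, so the general $\hat X_g$ is smooth. A simplex of the
triangulation that lies in no two-dimensional face gives an orbit on which only
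one monomial survives, and $X_g$ misses that orbit. Any other simplex has
dimension at most two, has no lattice points besides its vertices, and lies in a
hyperplane at lattice distance one from the origin. Its cone is therefore
regular. So (U1) holds, and the dictionary gives (U2) and (P). The data are
realizable by Proposition~\ref{prop:crit}, and remain so for any other $u$ by
Lemma~\ref{lem:flop}.
\end{proof}

\begin{example}\label{ex:83}
Take $(1,1,1,0)$ as the origin of $\ZZ^4$ and let $\nabla$ be the simplex
\[
\nu_1,\nu_2,\nu_3\ge0,\qquad 21\nu_1+14\nu_2+6\nu_3\pm6\nu_4\le42 .
\]
Its vertices are $(2,0,0,0)$, $(0,3,0,0)$, $(0,0,7,0)$, $(0,0,0,\pm7)$, and it
is reflexive. Lattice points on the last two facets satisfy $2\mid\nu_1$ and
$3\mid\nu_2$. So the $v_i$ are the lattice points of $\nabla$ with at most one
of $\nu_1,\nu_2,\nu_3$ non-zero. Any two of them share a facet $\nu_k=0$. The
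only two-dimensional faces with interior lattice points are the three triangles
$\nu_k=\nu_{k'}=0$, whose dual edges have length one. Hence $\nabla$ is
admissible. There are $15$ points $v_i$ on the $\nu_4$-axis, and $8$, $15$, $49$
with $\nu_1$, $\nu_2$, $\nu_3$ positive, respectively. The Picard number is
$87-4=83$.
\end{example}

\section{Combinatorial constraints in Picard number two}

\begin{setting}\label{set:two}
Consider data with $\rho=2$. Move $u$ slightly off the ray of $\mu$, if
necessary, and orient $K_\QQ$ so that $\det(\mu,u)>0$. Put
\[
L=\{i;\ \det(w_i,u)>0\},\quad J=\{j;\ \det(u,w_j)>0\},\quad m=|L|,\quad s=|J|.
\]
Then $m,s\ge2$, and a set is relevant if and only if it meets both $L$ and $J$.
Let $I_-,I_0,I_+$ be the sets of indices with $\det(\mu,w_i)$ negative, zero,
positive; they have $r_-,r_0,r_+$ elements. We have $J\subseteq I_+$, and
$I_-\ne\emptyset$ because $\mu=\sum w_i$. Put $B=L\cap I_+$.
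\end{setting}

The first four conditions below are variants of the lemmas in
\cite[Sec.~5]{HLM} and \cite[Sec.~3]{Ma}.

\begin{lemma}\label{lem:C}
Realizable data satisfy the following, for all distinct $j,j'\in J$.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item For $i\in L\setminus B$ we have $\mu\in\ZZ_{\ge0}w_i+\ZZ_{\ge0}w_j$. In
particular $\mu\in\ZZ w_i$ for $i\in I_0$.
\item For $i\in B$, the degrees $w_i,w_j$ generate $K$.
\item For distinct $i,i'\in L$, the degrees $w_i,w_{i'},w_j$ generate $K$.
\item For $i\in I_-$, the degrees $w_i,w_j,w_{j'}$ generate $K$.
\item We have $r_\pm+r_0\ge3$. If $(r_-,r_0)=(1,2)$, then $I_0$ supports exactly
two monomials of degree $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\{i,j\}$ supports no monomial of degree $\mu$, then $w_i,w_j$ is a basis of
$K$ by (U1). This gives (C1) and (C2). A triple in (C3) meeting $B$ is covered
by (C2). Every other triple in (C3) or (C4) supports two monomials by (C1), so
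(U1) applies. Each monomial of degree $\mu$ involves an index from $I_-\cup I_0$
and one from $I_+\cup I_0$, so (U2) gives the inequalities. If $I_-=\{k\}$, the
monomials without $T_k$ are supported in $I_0$. For $r_0=2$ they are collinear,
and (P) applies.
\end{proof}

\begin{remark}\label{rem:rev}
Let the data be realizable, $B=\emptyset$ and $r_0\le1$. Then $r_-\ge2$, and we
may move $u$ just across the ray of $\mu$ and reverse the orientation. This
\emph{reversal} exchanges $I_-$ and $I_+$. It does not change $\hat X_g$ for
general $g$, since for $I_0=\{o\}$ a power of $T_o$ occurs in $g$. Any ray
$\cone(w_i)$ not containing $\mu$, and the ray of $\mu$ if $r_0\ge2$, supports a
non-zero point of $V(g)$ and so is a wall of the GIT fan of $R_g$. Hence, apart
from isomorphisms and moving $u$ between consecutive rays, reversal is the only
equivalence.
\end{remark}

For $j\in J$, let $t_j$ be the order of the torsion subgroup of $K/\ZZ w_j$. Let
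$\pi_j\colon K\to\ZZ$ be the surjection with $\pi_j(w_j)=0$ and $\pi_j(\mu)>0$,
and put $e_{ij}=\pi_j(w_i)\ge1$ for $i\in L$. Call $j\in J$ \emph{first} if
$\det(w_j,w_{j'})\ge0$ for all $j'\in J$. In that case
\[
\delta_j:=-\sum_{j'\in J}\pi_j(w_{j'})\ge0,
\]
with equality if and only if the $w_{j'}$, $j'\in J$, lie on one ray. The next
lemma is our main tool.

\begin{lemma}\label{lem:key}
For realizable data and a first index $j$, the $e_{ij}$, $i\in L$, are pairwise
coprime, and
\[
t_j\prod_{i\in L}e_{ij}\quad\text{divides}\quad
\pi_j(\mu)=\sum_{i\in L}e_{ij}-\delta_j .
\]
If $B\ne\emptyset$, then $t_j=1$.
\end{lemma}

\begin{proof}
Coprimality follows from (C3). If $B\ne\emptyset$, then $t_j=1$ and $e_{ij}=1$
for $i\in B$ by (C2), and (C1) gives the claim. Let $B=\emptyset$, and write
$\mu\equiv l_iw_i$ modulo $w_j$ using (C1). For $i'\ne i$ in $L$, the group
$K/\langle w_{i'},w_j\rangle$ has order $t_je_{i'j}$. It is generated by $w_i$,
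and $\mu$ vanishes in it. So $t_j\mid l_i$, and $e_{ij}$ divides the integer
$\pi_j(\mu)/t_j$ for all $i$.
\end{proof}

\begin{remark}\label{rem:sum}
Any $k$ positive integers satisfy $\sum e_i\le\prod e_i+k-1$. Suppose that
$k\ge2$, the $e_i$ are pairwise coprime, and at most one of them equals $1$. Then
$\prod e_i\le\sum e_i$ holds only for $(1,e)$ and, with equality, for $(1,2,3)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:two}: Collecting candidates}

Consider realizable data in Setting~\ref{set:two}. By (C5) we have $m\ge3$.

\subsection*{Part 1: some first index $j$ has $t_j>1$}
Here $B=\emptyset$. Let $p$ be a prime dividing $t_j$ and put
$E=\prod_ie_{ij}$. The vector space $K/(\ZZ w_j+pK)$ has dimension at least two,
and any two $w_i$ with $i\in L$ generate it. So these span $m$ different lines in
a plane over $\ZZ/p\ZZ$. Thus $m\le p+1$, and $m\le p$ if $p\nmid E$, as then the
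kernel of $\pi_j$ is not among the lines. Lemma~\ref{lem:key} and
Remark~\ref{rem:sum} give
\[
(t_j-1)E\le m-1-\delta_j .
\]
If $p\nmid E$, this forces $E=1$ and $m=p$. If $p\mid E$, it forces $p=2$ and
$(e_{ij})_i=(1,1,2)$. In both cases $t_j=p$ and $\delta_j=0$.

So all indices of $J$ are first. Write $K=\ZZ^2\times\Gamma$ with $\Gamma$ finite
and $w_j=(0,c_j,\zeta_j)$ for $j\in J$. By the above, each $t_j=c_j|\Gamma|$
equals $1$ or $p$. By (C4), the $c_j$ are pairwise coprime and $w_i$ has first
coordinate $1$ for $i\in I_-$.

\emph{Case $\Gamma=0$.} Exactly one $c_j$ equals $p$, and the others equal $1$.
If $E=1$, then (C1) for $w_j=(0,p)$ shows $\mu\in pK$. After a shear,
$\mu=(p,0)$ and $w_i=(1,-a_i)$ with $a_i\ge0$ for $i\in L$. The $a_i$ are
pairwise incongruent modulo $p$ by (C3). This is type~III.

If $p=2$, then $s=n$, and the column with first coordinate $2$ belongs to $I_0$.
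Its second coordinate is odd by (C3), so after a shear it is $(2,1)$ and
$\mu=(4,2)$. The other left columns are $(1,-a)$ and $(1,-a')$ with $a,a'\ge0$
and $a+a'=n$. By (C3), $a-a'$ is odd. This is type~IV.

\emph{Case $\Gamma=\ZZ/p\ZZ$.} All $c_j$ equal $1$, and the $\zeta_j$ are
distinct by (C4). So $s\le p$, and $r\ge6$ excludes $p=2$. By (C1) we have
$\mu=pw_i+k_iw_j$, with $k_i$ independent of $j$. Thus $p\mid k_i$, and after a
shear $\mu=(p,0,\bar0)$. Then $w_i=(1,-a_i,\eta_i)$ for $i\in L$, where $a_i\ge0$
and $\sum a_i=s$. By (C3), for fixed $j$ the elements $\eta_i+a_i\zeta_j$ run
through $\Gamma$. Summing gives $\sum\eta_i+s\zeta_j=0$ for all $j$. Hence $s=p$,
and the $\zeta_j$ run through $\Gamma$. As
$\eta_i-\eta_{i'}+(a_i-a_{i'})\zeta$ vanishes for no $\zeta\in\Gamma$, the $a_i$
are all congruent modulo $p$ and the $\eta_i$ are distinct. This is type~V.

\medskip
In the remaining parts $t_j=1$ for all first $j$. That is, $K=\ZZ^2$ and these
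$w_j$ are primitive.

\subsection*{Part 2: the $w_j$, $j\in J$, lie on one ray}
We may assume $w_j=(0,1)$ for $j\in J$. Write $w_i=(e_i,a_i)$ for $i\in L$, and
define $d,\gamma_i$ as in type~I. The $e_i$ are pairwise coprime. By (C2) and
(C4) we have $e_i=1$ unless $i\in I_0$, in which case $\mu\in\ZZ w_i$. Note that
$\sum\gamma_i=sd$, and that the $\gamma_i$ with $e_i=1$ are all congruent
modulo~$d$.

Suppose that the condition on the $\gamma_i$ in type~I fails, and let $\beta$ be
the largest value for which it does. Let $-\beta$ occur $h$ times. Setting all
variables to zero except the corresponding $h$ ones and those from $J$ defines
$\PP^{h-1}\times\PP^{s-1}\subseteq X_g$. The only partial derivatives of $g$
that can be non-zero there are the $\partial g/\partial T_i$ with
$\gamma_i\ge(d-1)\beta$. They are forms of bidegree
\[
\Bigl(d-1,\ \frac{\gamma_i-(d-1)\beta}{d}\Bigr)
\]
without a common zero. Fewer than $h$ of them have $\gamma_i=(d-1)\beta$, so
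these vanish at some point of $\PP^{h-1}$. Consequently at least $s$ indices
satisfy $\gamma_i>(d-1)\beta$.

By the choice of $\beta$, we can assign to each $k$ with $\gamma_k<-\beta$ its
own index $i$ with $\gamma_i=-(d-1)\gamma_k$. Such a pair has
$\gamma_i+\gamma_k\ge(d-2)(\beta+d)$. An unassigned index with
$\gamma_i>(d-1)\beta$ has $\gamma_i\ge(d-1)\beta+d$. Both bounds are at least
$d+(d-2)\beta$. There remain at most $m-3\le d-3$ negative values, each at least
$-\beta$. This yields the contradiction
\[
sd=\sum\gamma_i\ \ge\ sd+s(d-2)\beta-(d-3)\beta\ >\ sd .
\]
So the condition on the $\gamma_i$ holds. In particular $|B|\le r_-$.

Finally let $(r_-,r_0)=(1,2)$, and let $e,e'$ be the first coordinates belonging
to~$I_0$. Then $I_0$ supports $d/(ee')+1$ monomials, so (C5) gives
$ee'=d=e+e'+1+|B|$. Thus $(e-1)(e'-1)\in\{2,3\}$. Coprimality leaves only
$\{e,e'\}=\{2,3\}$ and $B=\emptyset$. The data are of type~I.

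\subsection*{Part 3: the $w_j$, $j\in J$, do not lie on one ray}
We first show $B=\emptyset$. Otherwise, by (C2), we may assume that $w_k=(1,0)$
for some $k\in B$, and $w_j=(b_j,1)$ for $j\in J$, where $\min b_j=0<\max b_j$.
Again by (C2), $w_k=(1,0)$ for all $k\in B$. The $h\ge3$ degrees indexed by
$L\setminus B$ have the form $(x_i,-z_i)$ with $x_i,z_i\ge1$. For $j$ first, they
satisfy $e_{ij}=x_i+z_ib_j\ge2$. The points supported in $B\cup\{j\}$ form a
$\PP^{|B|-1}\subseteq X_g$. On it, only the $\partial g/\partial T_i$ with
$i\in L\setminus B$ can be non-zero, and they have degree $\pi_j(\mu)-e_{ij}>0$.
So $|B|\le h$. By Lemma~\ref{lem:key}, the product of these $h$ numbers $e_{ij}$
is less than their sum plus $h$. This is impossible for $h\ge3$ pairwise coprime
integers greater than one.

\emph{Case $r_0\ge2$.} Let $(1,0)$ generate the ray of $\mu$. By (C3), every
$w_j$ with $j\in J$ has second coordinate $1$. After a shear the matrix has the
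shape II(a). The arithmetic conditions of type~II are (C1), (C3) and (C4). If we
had $(r_-,r_0)=(1,2)$, then by Lemma~\ref{lem:key} the set $I_0$ would support at
least $x_1+z_1b_s+1\ge3$ monomials, against (C5). So \eqref{eq:star} holds.

\emph{Case $r_0\le1$.} We may assume that the reversed data also fall under
Part~3. Let $x$ and $y$ be degrees indexed by $I_-$ and $I_+$ whose rays are
closest to $\mu$. All degrees on these two rays are primitive. If one of the
rays carries two degrees, we may assume, by reversal, that it is the ray of
$x=(1,0)$. As in the previous case, (C3) leads to type~II, now of shape (b).

So let $x$ and $y$ be alone on their rays. Let $i$ and $j$ run over the remaining
indices of $I_-$ and $I_+$; both ranges are non-empty. The numbers
\[
D_i=\det(w_i,y),\quad C_i=\det(w_i,x),\quad
E_j=\det(x,w_j),\quad A_j=\det(y,w_j)
\]
are positive, and $D_iE_j-C_iA_j=\det(x,y)\det(w_i,w_j)>0$. So $D_i=E_j=1$ never
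occurs, and after reversal we may assume $D_i\ge2$ for all $i$. Now
Lemma~\ref{lem:key} for $y$ and Remark~\ref{rem:sum} exclude $r_0=0$.

Thus $I_0=\{o\}$ and $\mu=lw_o$ with $l\ge2$. For $e=\det(w_o,y)$,
Lemma~\ref{lem:key} gives
\[
\det(x,y)\prod D_i\ \Big|\ l,\qquad (l-1)e=\det(x,y)+\sum D_i-\sum A_j .
\]
Hence $l\le\det(x,y)+\sum D_i$. By Remark~\ref{rem:sum}, $\det(x,y)=1$, and
either the $D_i$ are $2,3$ and $l=6$, or there is a single $D_i$ and it equals
$l$. In the basis $x,y$ we have $w_i=(D_i,-C_i)$, $w_j=(-A_j,E_j)$ and
$w_o=(e,c)$, where
\[
(l-1)c=1+\sum E_j-\sum C_i,\qquad c\ge1 .
\]
By (C1) and (C3), all $E_j$ and all $\det(w_i,w_j)$ divide $l$.

If the $D_i$ are $2,3$, then $5e=6-\sum A_j$, so there is a single $j$ and
$A_j=1$. The equation for $c$ forces $E_j=6$ and both $C_i=1$. But
$\det((2,-1),(-1,6))=11$ does not divide $6$.

So there is a single $w_i=(l,-C)$, and $(l-1)e=l+1-\sum A_j$. The value
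$\sum A_j=1$ would give $l=e=2$, against the coprimality in Lemma~\ref{lem:key}.
Hence $\sum A_j=2$ and $e=1$. Suppose that there is a single $w_j=(-2,E)$. Then
$l$ is odd by (C4). From $(l-1)c=1+E-C$ and $E\mid l$ we get $E=l$ and $C=2$. But
$\det(w_i,w_j)=l^2-4$ does not divide $l$.

So there are two indices $j$, both with $A_j=1$. The inequalities
$0<lE_j-C\le l$ show that the two $E_j$ agree. By (C4) we obtain $E_j=1$ and
$l-C=1$. Then $(l-1)c=4-l$, whence $l=c=2$. This is type~VI. \qed

\section{Proof of Theorem~\ref{thm:two}: Verification}

All listed matrices satisfy (C1) to (C5). In type~I, (C1) follows from
$\mu=dw_i+\gamma_i\cdot(0,1)$ for $e_i=1$, and (C2) to (C4) are immediate. For
$(e_i)=(1,2,3)$, the two monomials in (C5) are $T_2^3$ and $T_3^2$. In all other
types $B=\emptyset$. In type~II, conditions (C1), (C3) and (C4) are the stated
ones, read in $K/\ZZ w_j\cong\ZZ$. In types III to VI, the class $\mu$ is
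$(p,0)$, $(4,2)$, $(p,0,\bar0)$ and $(2,4)$, and (C1), (C3), (C4) are read off
modulo $w_j$. For (C5), note that $s\equiv1$ modulo $p$ in type~III, so that
$s\ge4$. The pair $(r_-,r_0)=(1,2)$ occurs only in type~V with $(a_i)=(3,0,0)$,
where $I_0$ supports just $T_2^3$ and $T_3^3$. By (C3), any $r-1$ columns
generate $K$, so we have data in the sense of Construction~\ref{con:data}.

Let $g$ be general. We check the conditions of Proposition~\ref{prop:crit}.

\emph{Smoothness.} By (C1) and Bertini's theorem, $\hat X_g$ is smooth outside
the locus where all $T_i$ with $i\in L\setminus B$ vanish. That locus is empty if
$B=\emptyset$. Otherwise we are in type~I. Take a point of the locus, and let
$\beta$ be the least value of $-\gamma_k$ among its non-zero coordinates $T_k$,
$k\in B$. Restrict to the part of the locus where $T_k=0$ whenever
$0<-\gamma_k<\beta$. There, the $\partial g/\partial T_i$ with
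$\gamma_i=(d-1)\beta$ are independent general forms of degree $d-1$ in the $T_k$
with $\gamma_k=-\beta$. There are at least as many forms as variables, so one of
them is non-zero at our point.

\emph{Free action.} Let $I$ be a relevant set whose degrees do not generate $K$.
By (C2) to (C4), it is a pair $\{i,j\}$ with $i\in I_-$, or it consists of one
index of $I_0$ and a subset of $J$. By (C1) it supports exactly one monomial, so
$\hat X_g$ misses $\TT_I$. This proves (U1).

\emph{Condition \textup{(U2)}.} By (C5), the complement of a pair different from
$J$ meets both $I_-\cup I_0$ and $J$, and so supports a monomial by (C1). If $J$
is a pair, then $I_0\cup B\ne\emptyset$ by (C5). In that case $L$ supports a pure
power or, in type~I, a monomial $T_k^{d-1}T_i$ with $k\in B$.

\emph{Condition \textup{(P)}.} Fix $k$. If the monomials without $T_k$ are
collinear, then by (U2) they have the form \eqref{eq:line} and so have only two
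minimal supports. By (C1), the sets $\{i\}$ for $i\in I_0$ and $\{i,j\}$ for
$i\in I_-$, $j\in J$ are minimal supports. Since $s\ge2$ and $r_-+r_0\ge3$, at
least three of them avoid $k$, unless $I_-=\{k\}$ and $r_0=2$. In that case (C5)
gives exactly two monomials. \qed

\section{Threefolds and fourfolds of Picard number two}

\begin{remark}\label{rem:mauz}
For $n=3$, the items of \cite[Thm.~1.1]{Ma} are distributed as follows. Numbers
15, 17, 24--26, 29, 30 are of type~II, Numbers 22, 23 of type~IV, Numbers 2, 7 of
type~V, Number 28 of type~VI, and the other $18$ of type~I. By
Proposition~\ref{prop:crit}, non-spread relations give no further families. They
give no further ample cones either. Indeed, if $r_0=1$, then $r_-=2$ or $r_+=2$,
and (U2) forces the pure power of Remark~\ref{rem:rev} to occur in every
$g\in U$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
We have $m+s=7$. Types IV to VI require $n$ odd. In type~III, the congruence
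$s\equiv1$ modulo $p$ gives $p=3$ and $\sum a_i=6$, hence the three listed
triples.

In type~I, the product of the $e_i$ divides their sum, which leaves the nine
tuples $(e_i)$ of the table. Given $(e_i)$, the data up to shearing correspond to
the integers $\gamma_i$ for $e_i=1$. These must have sum $sd$, be congruent
modulo $d$, and be divisible by $d/e_k$ whenever $e_k>1$. Each negative entry
$-\beta$ needs its own entry $(d-1)\beta$, and such a pair contributes
$(d-2)\beta>0$ to the sum. Listing the solutions by their residue modulo $d$, and
imposing \eqref{eq:star} unless $(e_i)=(1,2,3)$, we obtain the $41$ entries of
the table and three more:
\[
\begin{array}{cll}
s=3,&(e_i)=(1,1,1,1),&(\gamma_i)=(3,3,3,3),\\
s=2,&(e_i)=(1,1,1,1,2),&(\gamma_i)=(3,3,3,3),\\
s=2,&(e_i)=(1,1,1,1,4),&(\gamma_i)=(4,4,4,4).
\end{array}
\]
These are the reversals of the entries $(4,4,4)$, $(0,6,6)$ and $(8,8)$ with
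$s=4$.

In type~II, put $D_i=\det(w_i,(b_s,1))$ for $i\le m$, and
$\delta=\sum_j(b_s-b_j)$. Then $D_i=x_i+z_ib_s\ge2$ for $i\le q$, the $D_i$ are
pairwise coprime, and
\begin{equation}\label{eq:four}
\prod D_i\ \Big|\ \sum D_i-\delta>0 .
\end{equation}
The last condition of type~II shows that the positive $b_j$ are distinct. With
Remark~\ref{rem:sum} we get $s-1\le\delta\le m-1$, so $s\le3$. If a column $\mu/l$
is present in shape~(b), then all $x_i+z_ib_j$ divide $l$, and $l-1$ divides
$s-\sum z_i$.

Let $s=3$. Then $(b_j)$ is $(0,0,1)$ or $(0,1,2)$. In the first case
\eqref{eq:four} has no solution. In the second, $q=1$ and $D_2=D_3=D_4=1$. An
extra column $\mu/l$ would give $l=x_1+2z_1$, which is not divisible by
$x_1+z_1$. So the starred columns all equal $(1,0)$. The conditions for $(1,1)$
and $(0,1)$ give $x_1+z_1\mid3$ and $x_1$ odd, whence $w_1=(1,-2)$.

Let $s=2$ and $b=b_2=\delta$. Up to order, the solutions of \eqref{eq:four} are
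$(D,1,1,1,1)$ with $D\mid4-b$, and $(2,3,1,1,1)$ with $b=2$. In shape (b),
condition \eqref{eq:star} requires the column $\mu/l$. This gives $l=2$, $b=1$
and $D_1=2$, which is no solution. In shape (a) we have $\sum z_i=2$, which
excludes $(2,3,1,1,1)$. So $q=1$ and $x_1+2b$ divides $4-b$. Either $x_1=b=1$, or
$b=4$ and $x_1$ is an odd divisor of $8$. The three resulting matrices satisfy
all conditions of type~II.

It remains to look for equivalences, using Remark~\ref{rem:rev}. The listed data
are pairwise non-isomorphic. A reversal can be of type I or III only if the
degrees indexed by $I_-$ lie on one ray. Besides the three pairs above, this
happens only for $(0,4,4,4)$ and $(6,6,6)$, each of which is its own reversal.
Only one matrix of type~II has $r_0\le1$, so no two of these are equivalent. This
leaves $41+3+3=47$ families.
\end{proof}

\begin{remark}\label{rem:nonrefl}
The fourfold with $(\gamma_i)=(-1,3,3,7)$ has, after a shear, the left columns
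$(1,1)$, $(1,0)$, $(1,0)$, $(1,-1)$ and $\mu=(4,3)=\frac72w_1+\frac12w_4$. So
$\nabla^*$ has a non-integral vertex and $\nabla$ is not reflexive.
\end{remark}

\end{document}
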